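\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{cl}[thm]{COROLLARY}
\newcommand{\C}{{\mathbb C}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\bm}{{\mathbf m}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{Proof of an output entropy conjecture for $SU(n,1)$ coherent states
and its vector-valued generalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lieb and Solovej showed that coherent states minimize the output entropy of
the channels that raise the spin of a representation of $SU(2)$. They later
treated the symmetric representations of $SU(N)$ and posed the problem for
$SU(1,1)$. We prove the minimal output entropy statement for $SU(n,1)$, for
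every $n$. The input space is any weighted Bergman space on the unit ball.
The highest weight added by the channel may be scalar or may carry an
arbitrary Young diagram. Coherent states are the only minimizers, and the
minimal output entropy is additive. The classical limit gives Wehrl's
inequality on the ball without the isoperimetric inequality. The proof
measures the input weakly and shows that coherent states release information
at the slowest rate.
\end{abstract}

\section{Introduction}

Wehrl \cite{We} assigned a classical entropy to a density matrix by means of
its expectation values in Glauber coherent states. He conjectured that
coherent states have the least entropy, and Lieb \cite{L2} proved this. The
analogous statement for $SU(2)$ was proved by Lieb and Solovej \cite{LS1},
who derived it from a stronger, purely quantum theorem. They considered the
channel that takes spin $J$ to spin $K>J$, and showed that the output of a
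coherent state majorizes every other output. In particular, it has the least
von Neumann entropy. The classical entropy appears in the limit $K\to\infty$.

There are thus two questions for every group with coherent states, a
classical one and a quantum one. Much is now known about the first. Zhang
\cite{Zh} proved the classical entropy inequality for all compact connected
semisimple groups, and Kulikov \cite{Ku} proved it for $SU(1,1)$. For
$SU(n,1)$, Singh \cite{Si} reduced it to the isoperimetric problem in complex
hyperbolic space, a solution of which is given by Kalaj \cite{Ka}.

Those arguments do not reach the quantum question, because the output entropy
is not an integral over phase space. The answer is known for the symmetric
representations of $SU(N)$ \cite{LS2}, for channels that add or remove a
single box of a Young diagram \cite{Re}, and for the Heisenberg group, where
it is the Gaussian optimizer theorem \cite{GHG,GA}. The corresponding
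conjecture for $SU(1,1)$ was made in \cite{LS3}.

{\it We prove that coherent states, and no other states, minimize the output
entropy for $SU(n,1)$.} The input representation is any scalar holomorphic
discrete series. The added representation can be any unitary highest weight
representation beyond its first reduction point. To our knowledge the result
is new for every $n\geq2$. We also know of no earlier theorem of this kind,
for a compact or a noncompact group, in which the input weight is arbitrarily
large and the added weight has a Young diagram of arbitrary shape.

This falls short of the general problem in three ways. We treat the entropy
only and do not prove majorization. The input representation must be scalar.
Finally, we say nothing about Hermitian groups of higher rank, or about
general representations of compact groups.

The proof rests on the identity $|z|^2+(1-|z|^2)=1$, which we read as a
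measurement on the Bergman space. Most outcomes multiply the state by an
affine function close to $1$. A rare outcome raises the Bergman weight by
one. For a coherent state all outcomes are again coherent, to first order.
The output entropy is the average entropy after the measurement plus the
information released by it, and we show that this information is smallest for
coherent states. The theorem for weight $\nu$ then follows from the theorem
for weight $\nu+1$, and it is trivial for infinite weight.

Several ideas come from earlier work. Centering a state and then perturbing
it by the coordinate functions is the method of Frank and Lieb \cite{FL}.
Second variations were applied to the Wehrl entropy in \cite{Zh} and to the
entropy of entanglement in \cite{Ad}. Localizing a density by weak
observations is the idea of Eldan's stochastic localization \cite{El}.

Section~\ref{sec:basic} contains the definitions and the results. In
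Section~\ref{sec:formula} we replace the output by a Toeplitz operator with
the same spectrum. Section~\ref{sec:young} treats rotation invariant Toeplitz
operators in terms of Young diagrams. The main theorem is proved in
Section~\ref{sec:main}, and the classical limit is taken in
Section~\ref{sec:limit}.

\section{Basic definitions and main results}\label{sec:basic}

Let $\B$ be the unit ball of $\C^n$. For $z\in\B$ we always write
$$
r=|z|^2,\qquad h=1-r .
$$
The invariant measure is $d\lambda=n!\,\pi^{-n}h^{-n-1}dz$. For real $\nu>n$
we have the probability measure
$$
d\omega_\nu=d_\nu h^\nu d\lambda,\qquad d_\nu=(\nu-1)\cdots(\nu-n)/n!\,.
$$
Under $\omega_\nu$ the variable $r$ has a density proportional to
$r^{n-1}h^{\nu-n-1}$. The input space $\cH_\nu$ consists of the holomorphic
functions in $L^2(\omega_\nu)$. Its {\it coherent states} are the unit vectors
$$
|w\rangle=(1-|w|^2)^{\nu/2}(1-z\cdot\overline w)^{-\nu},\qquad w\in\B .
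$$
Thus $|\langle z|f\rangle|^2=h^\nu|f(z)|^2$, and $|0\rangle$ is the constant
function $1$.

Let $\bm=(m_1,\ldots,m_n)$ be a Young diagram with $m_n=0$ and with $q$
nonzero rows. Let $\pi$ be the corresponding polynomial representation of
$GL_n(\C)$ on a space $V$, unitary on $U(n)$. For real $\mu>q$ put
\begin{equation}\label{eq:kernel}
K_\mu(z,w)=(1-z\cdot\overline w)^{-\mu}\,\pi\big((1-\overline w z^T)^{-1}\big).
\end{equation}
The value $\mu=q$ is the first reduction point. We use the following standard
facts; see \cite{EHW,Ne,Na}.
\begin{itemize}
\item $K_\mu$ is the reproducing kernel of a Hilbert space $\cK_\mu$ of
holomorphic functions $\B\to V$. It contains the polynomials as a dense
subspace.
\item The universal cover of $SU(n,1)$ acts unitarily on $\cK_\mu$, and an
element $g$ maps $K_\mu(\cdot,z)V$ onto $K_\mu(\cdot,gz)V$. The operator
$\partial_1^*-\partial_1$ generates the one-parameter subgroup that moves $0$
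to $(\tanh s,0,\ldots,0)$.
\item If $\mu>n$, then $\cK_\mu$ consists of the holomorphic functions $\phi$
for which $\int\langle\phi(z),K_\mu(z,z)^{-1}\phi(z)\rangle\,d\lambda$ is
finite, and this integral is a constant times $\|\phi\|^2$.
\end{itemize}
The scalar case is $\bm=0$. Then every $\mu>0$ is allowed, and
$\cK_\mu=\cH_\mu$ for $\mu>n$.

Since $K_{\mu+\nu}=(1-z\cdot\overline w)^{-\nu}K_\mu$, pointwise
multiplication is a co-isometry $P:\cH_\nu\otimes\cK_\mu\to\cK_{\mu+\nu}$. It
is the projection onto the component whose highest weight is the sum of the
two highest weights. As in \cite{LS1}, the channel is
\begin{equation}\label{eq:channel}
\Phi(\rho)=\gamma_\nu\,P(\rho\otimes I)P^*.
\end{equation}
Here $\rho$ is a density matrix on $\cH_\nu$, and the constant $\gamma_\nu$
makes $\Phi$ trace preserving (Lemma~\ref{lm:toeplitz}). We keep $\mu$ and
$\bm$ fixed and omit them from the notation. With $S(\rho)=-\Tr\rho\ln\rho$,
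we set
$$
s_\nu=S\big(\Phi(|0\rangle\langle0|)\big).
$$
By covariance every coherent state has this output entropy. The eigenvalues
that determine $s_\nu$ are given in Lemma~\ref{lm:coherent}.

\begin{thm}[Coherent states minimize the output entropy]\label{thm:main}
Let $n\geq1$, $\nu>n$ and $\mu>q$. Every density matrix $\rho$ on $\cH_\nu$
satisfies
$$
S(\Phi(\rho))\geq s_\nu ,
$$
with equality if and only if $\rho=|w\rangle\langle w|$ for some $w\in\B$.
Moreover, there is $c>0$, depending on $n,\nu,\mu,\bm$, such that all unit
vectors $f\in\cH_\nu$ satisfy
\begin{equation}\label{eq:stability}
S\big(\Phi(|f\rangle\langle f|)\big)\geq s_\nu
+c\Big(1-\sup_{z\in\B}|\langle z|f\rangle|^2\Big)^3 .
\end{equation}
\end{thm}

Write $S_{\min}$ for the infimum of the output entropy of a channel.

\begin{cl}[Additivity]\label{cl:add}
For every quantum channel $\Psi$ between separable Hilbert spaces,
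$S_{\min}(\Phi\otimes\Psi)=s_\nu+S_{\min}(\Psi)$. In particular, products of
coherent states minimize the output entropy of any tensor product of channels
of the form (\ref{eq:channel}).
\end{cl}

The classical entropy of $\rho$ is
$S^{\rm cl}(\rho)=-d_\nu\int\langle z|\rho|z\rangle\ln\langle z|\rho|z\rangle\,d\lambda$.
The next statement is contained in \cite{Ku} for $n=1$ and in \cite{Si,Ka}
for all $n$. Only its derivation is new.

\begin{cl}[Wehrl's inequality on the ball]\label{cl:wehrl}
For $\nu>n$, every density matrix on $\cH_\nu$ satisfies
$S^{\rm cl}(\rho)\geq S^{\rm cl}(|0\rangle\langle0|)$.
\end{cl}

\section{A formula for the output spectrum}\label{sec:formula}

Let $\Pi_z$ be the density matrix on $\cK_\mu$ obtained by dividing the
orthogonal projection onto $K_\mu(\cdot,z)V$ by $\dim V$. Thus
\begin{equation}\label{eq:Pi}
\langle\phi,\Pi_z\phi\rangle
=(\dim V)^{-1}\langle\phi(z),K_\mu(z,z)^{-1}\phi(z)\rangle .
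\end{equation}
Let $M_a$ denote multiplication by $z_a$. Since $\Pi_z\phi$ depends only on
$\phi(z)$, we have on polynomials
\begin{equation}\label{eq:eigen}
\Pi_zM_a=z_a\Pi_z .
\end{equation}
For a unit vector $f\in\cH_\nu$ we define the density matrix
\begin{equation}\label{eq:T}
T_f=\int\Pi_z\,|f(z)|^2\,d\omega_\nu(z).
\end{equation}

\begin{lm}[The output as a Toeplitz operator]\label{lm:toeplitz}
There is a constant $\gamma_\nu>0$ such that, for every unit vector $f$, the
operators $\Phi(|f\rangle\langle f|)$ and $T_f$ have the same nonzero
eigenvalues with the same multiplicities. Their entropy is at least
$\ln\dim V$.
\end{lm}
\begin{proof}
Define $A_f:\cK_\mu\to\cK_{\mu+\nu}$ by $A_f\phi=f\phi$. Then
$\Phi(|f\rangle\langle f|)=\gamma_\nu A_fA_f^*$. Since $\mu+\nu>n$, the norm
of $\cK_{\mu+\nu}$ is given by an integral, and
$K_{\mu+\nu}(z,z)^{-1}=h^\nu K_\mu(z,z)^{-1}$. By (\ref{eq:Pi}) this gives
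\begin{equation}\label{eq:AA}
\gamma_\nu A_f^*A_f=T_f
\end{equation}
with a constant independent of $f$. The last claim follows from
$\|T_f\|\leq1/\dim V$.
\end{proof}

The action of the group on $f$ transports the measure $|f|^2d\omega_\nu$ by
an automorphism of $\B$ and conjugates $T_f$ by a unitary. We call $f$
{\it centered} if $\int z\,|f|^2d\omega_\nu=0$.

\begin{lm}[Centering]\label{lm:center}
Every unit vector in $\cH_\nu$ has a centered translate.
\end{lm}
\begin{proof}
Consider
$$
E(w)=\int\ln\frac{|1-z\cdot\overline w|^2}{1-|w|^2}\,|f(z)|^2d\omega_\nu(z).
$$
Choose $x<1$ such that $\{|z|\leq x\}$ has mass at least $3/4$. Then
$$
E(w)\geq2\ln(1-x)+\tfrac12\ln(1-|w|)-\ln(1-|w|^2).
$$
This tends to infinity as $|w|\to1$, so $E$ has a minimum. The expression
$|1-z\cdot\overline w|^2/((1-|z|^2)(1-|w|^2))$ is invariant. Translating $f$
therefore translates $E$, up to an additive constant, and we may move the
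minimum to $w=0$. The equation $\nabla E(0)=0$ says that $f$ is centered.
\end{proof}

\section{The formulation in terms of Young diagrams}\label{sec:young}

The group $U(n)$ acts on $\cK_\mu$ by $(k\phi)(z)=\pi(k)\phi(k^Tz)$. By
Pieri's rule the polynomials are a direct sum of inequivalent irreducible
representations. These are labeled by the diagrams $\kappa$ obtained from
$\bm$ by adding boxes, no two in the same column. The number $j=j(\kappa)$ of
added boxes is the degree of the polynomials. Let $P_\kappa$ be the
orthogonal projection onto the component $\kappa$, and let $N_\kappa$ be its
rank. We identify a function $g(\kappa)$ with the operator
$\sum g(\kappa)P_\kappa$. All $U(n)$-invariant operators have this form.

We call $e=(\kappa,\kappa')$ an {\it edge} if $M_a^e=P_{\kappa'}M_aP_\kappa$
is nonzero for some $a$. Then $\kappa'$ is $\kappa$ with one more box, and
every diagram other than $\bm$ is the end of some edge. To the box in row $i$
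and column $l$ we attach the number
$$
c=\mu+l-i .
$$
We write $c_e$ for the number attached to the box added along $e$. The added
boxes lie in the first $q+1$ rows, so
\begin{equation}\label{eq:cbound}
0<c_*:=\mu-q\leq c_e\leq\mu+m_1+j(\kappa).
\end{equation}
By invariance there are numbers $\alpha_e>0$ such that
$\sum_aM_a^e(M_a^e)^*=\alpha_eP_{\kappa'}$.

The norm formula in the next lemma is known (see \cite{Na}). We include the
short proof because we also need the two other identities.

\begin{lm}[Norms and multiplication operators]\label{lm:norms}
For each edge we have $P_{\kappa'}\partial_a^*P_\kappa=c_eM_a^e$. For $t\geq0$
and $\phi$ in the component $\kappa$,
$$
\|\phi\|^2_{\cK_{\mu+t}}=\tau_t(\kappa)\|\phi\|^2_{\cK_\mu},\qquad
\tau_t(\kappa)=\prod\frac{c}{c+t},
$$
where the product runs over the boxes of $\kappa$ outside $\bm$. With the
product over the same boxes,
\begin{equation}\label{eq:gt}
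g_t(\kappa):=\sum_{e\ {\rm ending\ at}\ \kappa}\alpha_e\frac{c_e}{c_e+t}
=1-\prod\frac{c+t-1}{c+t}.
\end{equation}
\end{lm}
\begin{proof}
The operators $\cE_{ab}=z_a\partial_b+d\pi(e_ae_b^T)$ generate the action of
$U(n)$. Differentiating (\ref{eq:kernel}) with respect to $\overline w_a$
shows that
$$
\partial_a^*=\mu z_a+\sum_bz_b\cE_{ab}=(\mu-n/2)z_a+[\mathcal C,z_a],
\qquad\mathcal C=\tfrac12\sum_{a,b}\cE_{ab}\cE_{ba}.
$$
The Casimir operator $\mathcal C$ equals $\frac12\sum_i\kappa_i(\kappa_i+n+1-2i)$
on the component $\kappa$. Adding a box in row $i$ and column $l$ increases
this by $l-i+n/2$, which proves the first claim.

By Schur's lemma the two norms are proportional on each component, and they
agree on the constants. Let $\phi$ and $\psi$ belong to the components
$\kappa$ and $\kappa'$ of an edge. Applying the first claim in both spaces,
we obtain
$$
\langle\psi,z_a\phi\rangle_{\cK_{\mu+t}}
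=\frac{\tau_t(\kappa)}{c_e+t}\langle\partial_a\psi,\phi\rangle_{\cK_\mu}
=\frac{c_e\,\tau_t(\kappa)}{c_e+t}\langle\psi,z_a\phi\rangle_{\cK_\mu}.
$$
Hence $\tau_t(\kappa')/\tau_t(\kappa)=c_e/(c_e+t)$, and the product formula
follows.

It also follows that $g_t$ is the operator $\sum_aM_aM_a^*$ computed in
$\cK_{\mu+t}$. The kernel of that operator is $(z\cdot\overline w)K_{\mu+t}$.
For $t\geq1$ the identity $(1-z\cdot\overline w)K_{\mu+t}=K_{\mu+t-1}$
therefore gives $1-g_t=\tau_t/\tau_{t-1}$. This is (\ref{eq:gt}), and it
extends to $t\geq0$ because both sides are rational in $t$.
\end{proof}

The numbers $c$ of the boxes of $\kappa$ outside $\bm$ are distinct and differ
by integers. Consequently
\begin{equation}\label{eq:logtau}
|\ln\tau_t(\kappa)|\leq t\sum_{i=0}^{j-1}\frac1{c_*+i}\leq C_t\ln(2+j).
\end{equation}

We next describe the distribution of $\kappa$ in the state $\Pi_z$. Put
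$$
p_\kappa(r)=\Tr\Pi_zP_\kappa,\qquad
\langle g\rangle_r=\sum_\kappa g(\kappa)p_\kappa(r),\qquad
w_e(r)=\alpha_e\,p_{\kappa'}(r).
$$
By invariance these depend on $z$ only through $r$. The reproducing kernel of
the component $\kappa$, taken on the diagonal, is homogeneous of degree $j$
in $r$, and the sum of these kernels converges for all $r<1$. Hence
$p_\kappa(r)$ decays geometrically in $j$, locally uniformly in $r<1$. This
justifies the termwise operations below.

\begin{lm}[The radial flow]\label{lm:flow}
For every $\kappa$,
\begin{equation}\label{eq:out}
\sum_{e\ {\rm starting\ at}\ \kappa}w_e=r\,p_\kappa .
\end{equation}
If $g$ grows at most polynomially in $j$, then
\begin{equation}\label{eq:flow}
rh\,\frac d{dr}\langle g\rangle_r
=\sum_{e=(\kappa,\kappa')}c_ew_e\,\big(g(\kappa')-g(\kappa)\big).
\end{equation}
In particular, $\langle j\rangle_r\leq(\mu+m_1)\,r/h$.
\end{lm}
\begin{proof}
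By invariance, $\sum_aM_a^e(M_aP_\kappa)^*=\alpha_eP_{\kappa'}$. By
(\ref{eq:eigen}), $(M_aP_\kappa)^*\Pi_z=\overline z_aP_\kappa\Pi_z$. Together
these give
\begin{equation}\label{eq:we}
w_e=\sum_a\overline z_a\Tr\Pi_zM_a^e .
\end{equation}
Summing over $\kappa'$ and using (\ref{eq:eigen}) again proves (\ref{eq:out}).

Now let $z=(\tanh s,0,\ldots,0)$, so that $dr/ds=2h\sqrt r$. Then
$$
\frac{dp_\kappa}{ds}=\Tr\Pi_z[P_\kappa,\partial_1^*-\partial_1]
=2\operatorname{Re}\Tr\Pi_z[P_\kappa,\partial_1^*].
$$
By Lemma~\ref{lm:norms} and (\ref{eq:we}), $rh\,p_\kappa'$ is the sum of
$c_ew_e$ over the edges ending at $\kappa$, minus the sum over the edges
starting at $\kappa$. This is (\ref{eq:flow}).

Finally take $g=j$. By (\ref{eq:cbound}) and (\ref{eq:out}) we have
$h\frac d{dr}\langle j\rangle_r\leq\mu+m_1+\langle j\rangle_r$, and
$\langle j\rangle_0=0$. Integration gives the last claim.
\end{proof}

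\begin{lm}[The output of a coherent state]\label{lm:coherent}
For $f=1$ the operator $T_f$ has the eigenvalues
$t^\nu_\kappa=\gamma_\nu\tau_\nu(\kappa)$, with multiplicities $N_\kappa$. The
entropy $s_\nu$ is finite, and $s_\nu\to\ln\dim V$ as $\nu\to\infty$.
\end{lm}
\begin{proof}
The eigenvalues are given by (\ref{eq:AA}) and Lemma~\ref{lm:norms}. By
(\ref{eq:logtau}), Jensen's inequality and Lemma~\ref{lm:flow},
\begin{equation}\label{eq:logbound}
|\langle\ln t^\nu\rangle_r|\leq C_\nu\ln(2/h).
\end{equation}
Hence $s_\nu=-\int\langle\ln t^\nu\rangle_r\,d\omega_\nu$ is finite. For
$\beta>0$ and $\nu>n+1$, the Gibbs variational principle gives
$$
s_\nu\leq\beta\int\langle j\rangle_r\,d\omega_\nu+\ln\Tr e^{-\beta j}
\leq\frac{\beta(\mu+m_1)n}{\nu-n-1}+\ln\frac{\dim V}{(1-e^{-\beta})^n}.
$$
Let $\nu\to\infty$ and then $\beta\to\infty$. The opposite bound is in
Lemma~\ref{lm:toeplitz}.
\end{proof}

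For a unit vector $f$, let $\varphi(r)$ be the mean of $|f|^2$ over the sphere
$|z|^2=r$. It is a nonzero power series in $r$ with non-negative
coefficients, and hence nondecreasing. The average of $T_f$ over $U(n)$ is
\begin{equation}\label{eq:Tbar}
\overline T=\int\Pi_z\,\varphi\,d\omega_\nu=\sum_\kappa t_\kappa P_\kappa,
\qquad N_\kappa t_\kappa=\int p_\kappa\,\varphi\,d\omega_\nu>0 .
\end{equation}

\begin{lm}[Coherent eigenvalues decay fastest]\label{lm:ratio}
Along every edge,
$$
\frac{t_{\kappa'}}{t_\kappa}\geq\frac{t^\nu_{\kappa'}}{t^\nu_\kappa}
=\frac{c_e}{c_e+\nu}.
$$
\end{lm}
\begin{proof}
Let $H_\kappa$ be the random variable $h$ under the probability measure
proportional to $p_\kappa\,d\omega_\nu$. By Lemma~\ref{lm:coherent}, its
$k$-th moment is $\tau_{\nu+k}(\kappa)/\tau_\nu(\kappa)$ times a constant
independent of $\kappa$. Thus
$$
{\mathbb E}H_{\kappa'}^k=\frac{c_e+\nu}{c_e+\nu+k}\,{\mathbb E}H_\kappa^k,
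\qquad k=0,1,2,\ldots
$$
The first factor is the $k$-th moment of a variable $Y$ with density
$(c_e+\nu)y^{c_e+\nu-1}$ on $[0,1]$. Moments determine distributions on
$[0,1]$, so $H_{\kappa'}$ has the law of $YH_\kappa$, with $Y$ independent of
$H_\kappa$. Now $t_\kappa/t^\nu_\kappa={\mathbb E}\,\varphi(1-H_\kappa)$, and
$\varphi$ is nondecreasing.
\end{proof}

We now introduce the function that will bound the rate at which information
is released. Let
$$
\psi(\theta)=\frac{\theta\ln\theta}{\theta-1}
=\int_0^1\frac{\theta\,dx}{\theta+(1-\theta)x},\qquad\theta>0 .
$$
The integral shows that $\psi$ is increasing. With
$b(\kappa)=t^{\nu+1}_\kappa/t^\nu_\kappa$ we define
\begin{equation}\label{eq:Lambda}
F(r)=\sum_e\psi\Big(\frac{c_e}{c_e+\nu}\Big)w_e(r),\qquad
\Lambda(r)=\frac{F(r)}h+\langle\ln b\rangle_r .
\end{equation}
Along an edge,
\begin{equation}\label{eq:b}
\frac{b(\kappa')}{b(\kappa)}=\frac{c_e+\nu}{c_e+\nu+1}<1 .
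\end{equation}
Since $\theta\leq\psi(\theta)\leq1$ for $\theta\leq1$, equation (\ref{eq:out})
gives
\begin{equation}\label{eq:Fbounds}
\frac{c_*}{c_*+\nu}\,r\leq\sum_e\frac{c_e}{c_e+\nu}\,w_e\leq F(r)\leq r .
\end{equation}
By (\ref{eq:logbound}), $h\langle\ln b\rangle_r\to0$ as $r\to1$. In
particular, $h\Lambda$ is bounded.

\begin{lm}[The rate is smallest for coherent states]\label{lm:rate}
The function $\Lambda$ is strictly increasing, and
\begin{equation}\label{eq:mean}
\int\Lambda\,d\omega_{\nu+1}=\sigma:=s_\nu-s_{\nu+1}.
\end{equation}
There is $R\in(0,1]$ such that all unit vectors $f\in\cH_\nu$ satisfy
\begin{equation}\label{eq:gap}
\int h\,(\Lambda-\sigma)\,|f|^2d\omega_\nu\geq R\,\big(1-|f(0)|^2\big).
\end{equation}
\end{lm}
\begin{proof}
Put $F_t=\langle g_t\rangle_r=\sum_ec_ew_e/(c_e+t)$. Since
\begin{equation}\label{eq:psi}
\psi\Big(\frac c{c+\nu}\Big)=\frac c\nu\ln\frac{c+\nu}c
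=\frac1\nu\int_0^\nu\frac c{c+t}\,dt,
\end{equation}
$F$ is the average of $F_t$ over $0\leq t\leq\nu$. By (\ref{eq:gt}), the
function $g_t$ is non-negative and bounded, and along an edge
$g_t(\kappa')-g_t(\kappa)=(1-g_t(\kappa))/(c_e+t)$. Lemma~\ref{lm:flow} now
yields
$$
rhF_t'=\sum_{e=(\kappa,\kappa')}\frac{c_e}{c_e+t}\,w_e\big(1-g_t(\kappa)\big)
\geq F_t-\sum_{e=(\kappa,\kappa')}w_e\,g_t(\kappa)=F_t-rF_t=hF_t .
$$
So $F_t/r$ is nondecreasing. The same then holds for $F/r$, that is,
$rF'\geq F$. By (\ref{eq:flow}), (\ref{eq:b}) and (\ref{eq:Fbounds}),
$$
rh\,\frac d{dr}\langle\ln b\rangle_r
=-\sum_ec_ew_e\ln\Big(1+\frac1{c_e+\nu}\Big)
\geq-\sum_e\frac{c_e}{c_e+\nu}\,w_e\geq-F .
$$
Therefore $rh\Lambda'\geq rF'+rF/h-F\geq rF/h>0$ for $0<r<1$.

To prove (\ref{eq:mean}), let $a_\nu=1-n/\nu$, so that
$h\,d\omega_\nu=a_\nu\,d\omega_{\nu+1}$. Put $L(r)=\langle\ln t^\nu\rangle_r$.
Then $s_\nu=-\int L\,d\omega_\nu$ and
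$s_{\nu+1}=-\int(L+\langle\ln b\rangle_r)\,d\omega_{\nu+1}$. Hence
$$
a_\nu\sigma=\int(h-a_\nu)L\,d\omega_\nu+\int h\langle\ln b\rangle_r\,d\omega_\nu .
$$
We have $h-a_\nu=(n-\nu r)/\nu$ and
$(r^nh^{\nu-n})'=(n-\nu r)r^{n-1}h^{\nu-n-1}$. An integration by parts turns
the first integral into $-\nu^{-1}\int rhL'\,d\omega_\nu$; the boundary terms
vanish by (\ref{eq:logbound}). By (\ref{eq:flow}) and (\ref{eq:psi}),
$-rhL'=\nu F$. Thus $a_\nu\sigma=\int h\Lambda\,d\omega_\nu$, which is
(\ref{eq:mean}).

Finally, let $f=\sum f_k$ be the expansion into homogeneous polynomials. The
left side of (\ref{eq:gap}) equals $\sum_kR_k\|f_k\|^2$, where
$$
R_k=\frac{\int h(\Lambda-\sigma)\,r^k\,d\omega_\nu}{\int r^k\,d\omega_\nu}.
$$
By (\ref{eq:mean}), $R_0=0$. For $k\geq1$ both $\Lambda$ and $r^k$ are
strictly increasing, so Chebyshev's inequality for $\omega_{\nu+1}$ gives
$R_k>0$. As $k\to\infty$ the measure $r^kd\omega_\nu$ concentrates at $r=1$,
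and (\ref{eq:Fbounds}) gives $\liminf R_k\geq c_*/(c_*+\nu)$. We may
therefore take $R=\min\{1,\inf_{k\geq1}R_k\}$.
\end{proof}

\section{Proof of the main theorem for the channels}\label{sec:main}

For positive trace class operators we use the relative entropy
$$
D(X\|Y)=\Tr(X\ln X-X\ln Y-X+Y).
$$
It is non-negative, jointly convex, and does not increase under pinching
\cite{Li}. In particular, $D(X\|Y)\geq D(QXQ\|QYQ)$ for every orthogonal
projection $Q$.

For matrices $Y>0$ and $Z$ put
$$
\|Z\|_Y^2=\int_0^\infty\Tr Z^*(Y+x)^{-1}Z(Y+x)^{-1}dx
=\sum_{i,k}|Z_{ik}|^2\,\frac{\ln y_i-\ln y_k}{y_i-y_k}.
$$
The sum is taken in an eigenbasis of $Y$, and the quotient means $1/y_i$ when
$y_i=y_k$. This expression is decreasing in $Y$ and homogeneous of degree
$-1$ in $Y$. Taylor's formula reads
$D(X\|Y)=\int_0^1(1-x)\|X-Y\|^2_{Y+x(X-Y)}\,dx$. It follows that
\begin{equation}\label{eq:Dlower}
D(X\|Y)\geq\frac{\|X-Y\|_Y^2}{2C}\qquad\text{if }0\leq X\leq CY\text{ and }C\geq1 .
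\end{equation}

We now define the measurement. Fix a unit vector $f\in\cH_\nu$ and
$0<\eps<1$. For $\xi$ on the unit sphere of $\C^n$, with normalized measure
$d\xi$, let
$$
v_\xi(z)=\sqrt{1-\eps^2}+\eps\sqrt n\,z\cdot\overline\xi .
$$
Then, for every $z$,
\begin{equation}\label{eq:povm}
\int|v_\xi(z)|^2d\xi+\eps^2h=1 .
\end{equation}
Put
$$
\eta_\xi=\int|v_\xi f|^2d\omega_\nu,\qquad a=\int h|f|^2d\omega_\nu,\qquad
f_\xi=v_\xi f/\sqrt{\eta_\xi}.
$$
Let $\widehat f$ be the function $f$ regarded as an element of $\cH_{\nu+1}$
and normalized there. We write $T=T_f$ and
$$
T_\xi=\eta_\xi T_{f_\xi}=\int\Pi_z|v_\xi f|^2d\omega_\nu,\qquad
\widehat T=\frac1a\int\Pi_z\,h|f|^2d\omega_\nu .
$$
Note that $\widehat T$ is the operator (\ref{eq:T}) for $\widehat f$ at
weight $\nu+1$. By (\ref{eq:povm}),
$$
T=\int\eta_\xi T_{f_\xi}\,d\xi+\eps^2a\,\widehat T,\qquad
\int\eta_\xi\,d\xi=1-\eps^2a .
$$
Suppose that $S(T)<\infty$. Each density matrix $X$ in this mixture is bounded
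by a multiple of $T$, so $-\Tr X\ln T=S(X)+D(X\|T)$ is finite. Averaging this
identity gives
\begin{equation}\label{eq:chain}
S(T)=\int\eta_\xi S(T_{f_\xi})\,d\xi+\eps^2a\,S(\widehat T)+\chi,
\end{equation}
where
$$
\chi=\int\eta_\xi D(T_{f_\xi}\|T)\,d\xi+\eps^2a\,D(\widehat T\|T)
$$
is the information released by the measurement.

\begin{lm}[Lower bound on the information]\label{lm:info}
If $f$ is centered, then
$$
\chi\geq\eps^2\int h\Lambda\,|f|^2d\omega_\nu-4n^2\eps^3 .
$$
\end{lm}
\begin{proof}
We begin with the second term of $\chi$. Measuring $\kappa$ and applying the
classical Gibbs variational principle gives
$$
D(\widehat T\|T)\geq\Tr\widehat T\ln b-\ln\Tr Tb .
$$
By (\ref{eq:flow}) and (\ref{eq:b}), $\langle b\rangle_r$ is nonincreasing in
$r$, whereas $\varphi$ is nondecreasing. Chebyshev's inequality gives
$$
\Tr Tb=\int\langle b\rangle_r\,\varphi\,d\omega_\nu
\leq\int\langle b\rangle_r\,d\omega_\nu=\sum_\kappa N_\kappa t_\kappa^{\nu+1}=1 .
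$$
Hence
\begin{equation}\label{eq:second}
a\,D(\widehat T\|T)\geq\int h\langle\ln b\rangle_r\,|f|^2d\omega_\nu .
\end{equation}

We turn to the first term. Because $f$ is centered, $|\eta_\xi-1|\leq n\eps^2$.
This is the only use of centering. It implies
\begin{equation}\label{eq:unnorm}
\eta_\xi D(T_{f_\xi}\|T)=D(T_\xi\|T)-(\eta_\xi\ln\eta_\xi-\eta_\xi+1)
\geq D(T_\xi\|T)-n^2\eps^4 .
\end{equation}
Let $Q$ be the projection onto the polynomials of degree at most $J$. The
quantity $\int D(QT_\xi Q\|QTQ)\,d\xi$ is a convex function of the density
$|f|^2$, and it does not change when this density is rotated by $U(n)$. It
therefore does not increase when $|f|^2$ is replaced by its average
$\varphi$. Thus
$$
\int D(T_\xi\|T)\,d\xi\geq\int D(Q\overline T_\xi Q\|Q\overline TQ)\,d\xi,
\qquad\overline T_\xi=\int\Pi_z|v_\xi|^2\varphi\,d\omega_\nu ,
$$
with $\overline T$ as in (\ref{eq:Tbar}). By (\ref{eq:eigen}), we have on
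polynomials
$$
\overline T_\xi-\overline T=\eps\sqrt{n(1-\eps^2)}\,(X_\xi+X_\xi^*)+\eps^2Y_\xi,
\qquad X_\xi=\sum_a\overline\xi_a\,\overline TM_a .
$$
Here $X_\xi$ raises the degree by one. The operator $Y_\xi$ preserves the
degree, since its symbol is invariant under $z\mapsto e^{i\theta}z$. After
compression by $Q$, the operators $X_\xi$, $X_\xi^*$ and $Y_\xi$ are therefore
orthogonal for the norm $\|\cdot\|_{Q\overline TQ}$. Moreover,
$\overline T_\xi\leq(1+\eps\sqrt n)^2\,\overline T$. We apply
(\ref{eq:Dlower}), integrate over $\xi$, and let $J\to\infty$. Using
$\sum_a\Tr M_a^e(M_a^e)^*=\alpha_eN_{\kappa'}$, we obtain
$$
\int D(T_\xi\|T)\,d\xi\geq\frac{\eps^2(1-\eps^2)}{(1+\eps\sqrt n)^2}
\sum_{e=(\kappa,\kappa')}\alpha_eN_{\kappa'}\,t_{\kappa'}^2\,
\frac{\ln t_{\kappa'}-\ln t_\kappa}{t_{\kappa'}-t_\kappa}.
$$
The summand equals
$$
\alpha_eN_{\kappa'}t_{\kappa'}\,\psi(t_{\kappa'}/t_\kappa)
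=\psi(t_{\kappa'}/t_\kappa)\int w_e\,|f|^2d\omega_\nu .
$$
Since $\psi$ is increasing, Lemma~\ref{lm:ratio} shows that the sum is at
least $\int F|f|^2d\omega_\nu$. Since $0\leq F\leq1$, we conclude that
$$
\int D(T_\xi\|T)\,d\xi\geq\eps^2\int F\,|f|^2d\omega_\nu-(2\sqrt n+1)\eps^3 .
$$
The lemma follows from this, (\ref{eq:second}) and (\ref{eq:unnorm}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a unit vector $f\in\cH_\nu$ put $\delta_\nu(f)=S(T_f)-s_\nu$, and let
$\Delta_\nu=-\inf_f\delta_\nu(f)$. By Lemmas~\ref{lm:toeplitz}
and~\ref{lm:coherent},
\begin{equation}\label{eq:Deltalimit}
0\leq\Delta_\nu\leq s_\nu-\ln\dim V\longrightarrow0\qquad\text{as }\nu\to\infty .
\end{equation}
By Lemma~\ref{lm:center}, the infimum may be restricted to centered $f$ with
$S(T_f)<\infty$. For such $f$, subtracting $s_\nu$ from (\ref{eq:chain}) gives
$$
\delta_\nu(f)=\int\eta_\xi\,\delta_\nu(f_\xi)\,d\xi
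+\eps^2a\,\delta_{\nu+1}(\widehat f)+\chi-\eps^2a\sigma .
$$
Lemma~\ref{lm:info} and (\ref{eq:gap}) then yield
\begin{equation}\label{eq:step}
\delta_\nu(f)\geq-\Delta_\nu+\eps^2\Big[a\,(\Delta_\nu-\Delta_{\nu+1})
+R\big(1-|f(0)|^2\big)\Big]-4n^2\eps^3 .
\end{equation}

Suppose that $\Delta_\nu>\Delta_{\nu+1}$. Since $\varphi\geq|f(0)|^2$, we have
$a\geq a_\nu|f(0)|^2$. The bracket in (\ref{eq:step}) is therefore at least
$$
c_0=\min\{a_\nu(\Delta_\nu-\Delta_{\nu+1}),R\}>0,
$$
which does not depend on $f$. Taking the infimum over $f$ gives
$0\geq c_0\eps^2-4n^2\eps^3$, and this is false for small $\eps$. Hence
$$
\Delta_\nu\leq\Delta_{\nu+1}\leq\Delta_{\nu+2}\leq\cdots ,
$$
and (\ref{eq:Deltalimit}) shows that $\Delta_\nu=0$ for every $\nu>n$.

We return to (\ref{eq:step}) with this information. Put $x=R(1-|f(0)|^2)$,
and choose $\eps=x/(8n^2)$ if $x>0$. We find that
$\delta_\nu(f)\geq x^3/(128n^4)$. Now
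$|f(0)|^2\leq\sup_z|\langle z|f\rangle|^2$, and the supremum is invariant
under the group. This proves (\ref{eq:stability}) for all $f$. It also shows
that a centered $f$ with $\delta_\nu(f)=0$ is constant. The pure states with
output entropy $s_\nu$ are thus exactly the coherent states.

The inequality for mixed states follows from the concavity of $S$. If $\rho$
has rank at least two, then the span of two of its eigenvectors with nonzero
eigenvalues contains a unit vector $f$ with $f(0)=0$. This vector is not
coherent, because coherent states have no zeros. For small $y>0$ we can write
$\rho=y|f\rangle\langle f|+(1-y)\rho'$ with a density matrix $\rho'$.
Concavity then gives $S(\Phi(\rho))>s_\nu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cl:add}]
We use the fact that the minimal output entropy is additive when one of the
two channels is entanglement breaking. This is due to Shor \cite{Sh}, and to
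Shirokov \cite{Shi} for separable Hilbert spaces.

By (\ref{eq:AA}), the map $f\mapsto\sqrt{\gamma_\nu}A_f$ is a Stinespring
isometry for $\Phi$. Up to a transposition, the complementary channel is
$$
\rho\mapsto d_\nu\int\langle z|\rho|z\rangle\,\Pi_z\,d\lambda ,
$$
which is entanglement breaking. On pure inputs, a channel and its complement
have the same output entropy. We may therefore replace both $\Phi$ and $\Psi$
by their complements, and the result follows from Theorem~\ref{thm:main}.
\end{proof}

\section{The classical limit of the channels}\label{sec:limit}

Let $\bm=0$ and $\mu\geq\nu$. In this case $\gamma_\nu=d_\nu/d_{\mu+\nu}$, and
$\Pi_z$ is the projection onto a coherent state of $\cH_\mu$. We use the
Berezin--Lieb inequalities \cite{Be,L1} for the function $\zeta(x)=-x\ln x$.
For a density matrix $X$ on $\cH_\alpha$, $\alpha>n$, they state that
$$
S(X)\leq d_\alpha\int\zeta(\langle z|X|z\rangle)\,d\lambda ,
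$$
and that $S(X)\geq d_\alpha\int\zeta(u)\,d\lambda$ whenever
$X=d_\alpha\int u(z)\,|z\rangle\langle z|\,d\lambda$ with $0\leq u\leq1$.

\begin{proof}[Proof of Corollary~\ref{cl:wehrl}]
The adjoint $P^*$ maps the coherent state at $z$ to the tensor product of the
two coherent states at $z$. Hence
$\langle z|\Phi(\rho)|z\rangle=\gamma_\nu\langle z|\rho|z\rangle$, and the
first inequality gives
$$
S(\Phi(\rho))\leq S^{\rm cl}(\rho)+\ln(d_{\mu+\nu}/d_\nu).
$$
We apply the second inequality to (\ref{eq:T}) with $f=1$, for which
$u=(d_\nu/d_\mu)h^\nu$. This gives
$$
s_\nu\geq S^{\rm cl}(|0\rangle\langle0|)+\ln(d_\mu/d_\nu).
$$
By Theorem~\ref{thm:main}, it follows that
$$
S^{\rm cl}(\rho)\geq S^{\rm cl}(|0\rangle\langle0|)-\ln(d_{\mu+\nu}/d_\mu).
$$
The last term tends to zero as $\mu\to\infty$.
\end{proof}

\end{document}
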